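\documentclass{article}

\usepackage[text={130mm,220mm},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}[1]{\mathscr{K}'_{#1}}
\newcommand{\Val}[1]{\mathrm{Val}'_{#1}}
\newcommand{\term}[1]{\textbf{#1}}
\DeclareMathOperator{\Vol}{Vol}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of Hadwiger's theorem for the 1-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hadwiger's theorem classifies the continuous invariant valuations on convex
subsets of Euclidean space. Leinster found its counterpart for the geodesic
subsets of $\R^n$ with the $1$-norm: the continuous invariant valuations again
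form a space of dimension $n+1$, with the $\ell_1$-intrinsic volumes as a
basis. We give a short, self-contained proof of his theorem. It rests on one
observation. If a compact geodesic set is cut into horizontal slabs, and each
slab is replaced by the prism circumscribing it, then the resulting stack is
still geodesic. The same argument classifies the continuous valuations that
are only translation-invariant.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\protect\numberline{}Introduction}

A convex body in $\R^3$ has a volume, a surface area, a mean width and an
Euler characteristic. Hadwiger~\cite{Had} showed that every continuous
valuation invariant under rigid motions is a linear combination of these four,
and that in $\R^n$ the corresponding list has $n+1$ members. Many formulas of
integral geometry can therefore be proved by checking them on a few examples.

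Leinster~\cite{Lei} posed the same classification problem in an arbitrary
metric space, with geodesic sets in place of convex sets and isometries in
place of rigid motions. He solved it for $\ell_1^n$, the space $\R^n$ with the
metric $d(x,y)=\sum|x_i-y_i|$. The geodesic sets there are called
\emph{$\ell_1$-convex}, and include such things as staircases and crosses. The
$i$th \emph{$\ell_1$-intrinsic volume} $V'_i$ of a compact $\ell_1$-convex set
is the total volume of its projections onto the $i$-dimensional coordinate
subspaces. Leinster's theorem~\cite[Theorem~5.4]{Lei} says that
$V'_0,\ldots,V'_n$ are continuous invariant valuations and form a basis for
the space of all such. These valuations have since been applied to the
magnitude of metric spaces by Leinster and Meckes~\cite{LeMe}, and related to
the Holmes--Thompson intrinsic volumes by Meckes~\cite{Mec}.

The original proof, which is the only one we know of, begins by developing a
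theory of $\ell_1$-convex sets. Menger's criterion for a space to be geodesic
is used to show that $\ell_1$-convexity is preserved by closures, by Minkowski
sums with boxes, and by intersections of pairs whose union is $\ell_1$-convex.
These arguments allow any compact $\ell_1$-convex set to be approximated by an
$\ell_1$-convex union of cubes, and that union to be dissected. An extension of
a theorem of McMullen~\cite{McM} on monotone valuations gives the continuity
of the $V'_i$. Volume is then characterized among the simple valuations by
induction on the number of cubes, and the theorem follows by induction on
dimension. Buhovsky, Solan and Solan~\cite[Section~3.2]{BSS}, studying the
topology of the same sets under the name \emph{monovex}, later gave direct
proofs of two of the ingredients: those on Minkowski sums and on approximation
by cubes.

We approximate in one direction only. Cut the set into thin horizontal slabs
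and enlarge each slab to a prism. It is easy to see that the stack of prisms
is $\ell_1$-convex, and that adjacent prisms meet exactly in a slice of the
original set. So a valuation of the stack is a sum over prisms minus a sum
over slices, and induction on dimension deals with both. The continuity of the
$V'_i$ is proved directly from Fubini's theorem. We thus have no need for
Menger's criterion, the three preservation results, unions of cubes, the
theorem on monotone valuations, or a separate characterization of volume.
(Several of these have further uses in~\cite{Lei}, whose Steiner, Crofton and
kinematic formulas we do not revisit.)

Some of our ideas are borrowed. The elementary facts in Section~\ref{sec:con}
are from~\cite{Lei}, as is the strategy of approximating from the outside.
Indeed, performing our construction once in each coordinate direction produces
Leinster's union of cubes. In Section~\ref{sec:val}, thickening a set one axis
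at a time comes from~\cite[Lemma~4.1]{Lei}, and the connectedness argument for
projections is adapted from~\cite[Proposition~2.4]{Lei}. Treating prisms by
induction on dimension is a step in Klain's proof~\cite{Kla} of the Euclidean
theorem. In that setting much remains to be done afterwards, since a stack of
prisms is seldom convex. Here it finishes the proof.

Sections~\ref{sec:con} and~\ref{sec:app} contain the geometry.
Section~\ref{sec:val} constructs the valuations, and Section~\ref{sec:Had}
shows that there are no others.

\paragraph*{Conventions}
Distances are those of $\ell_1^n$, where $n\geq0$. We write $\Vol_n$ for
Lebesgue measure, with $\Vol_0(\R^0)=1$. For
$S\subseteq[n]=\{1,\ldots,n\}$, the map $\pi_S\colon\R^n\to\R^{|S|}$ keeps the
coordinates indexed by $S$. A \term{box} is a product of closed intervals,
which may be single points or unbounded. The empty set counts as connected.

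\section{$\ell_1$-convexity}
\label{sec:con}

We first translate the metric definition into a condition on coordinates.

\begin{defn}
A set $X\subseteq\R^n$ is \term{$\ell_1$-convex} if for all $x,x'\in X$, there
is a distance-preserving map $[0,d(x,x')]\to X$ starting at $x$ and ending at
$x'$. We write $\K{n}$ for the collection of compact $\ell_1$-convex subsets
of $\R^n$, including $\emptyset$.
\end{defn}

Call a continuous path or a finite sequence in $\R^n$ \term{monotone} if each
of its coordinates is either nondecreasing or nonincreasing.

\begin{lemma}\label{lemma:mono}
A set $X\subseteq\R^n$ is $\ell_1$-convex if and only if any two of its points
are the ends of a monotone path in $X$.
\end{lemma}

\begin{proof}
A path $\gamma$ is monotone just when, for all $s\leq t\leq u$, each
coordinate of $\gamma(t)$ lies between the corresponding coordinates of
$\gamma(s)$ and $\gamma(u)$. Equivalently,
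\[
d(\gamma(s),\gamma(t))+d(\gamma(t),\gamma(u))=d(\gamma(s),\gamma(u))
\qquad(s\leq t\leq u).
\]
Distance-preserving paths satisfy this equation. Conversely, if a path from
$x$ to $x'$ satisfies it, then $d(x,\cdot)$ maps the image of the path
isometrically into $[0,d(x,x')]$. This map is onto by the intermediate value
theorem, and its inverse is the distance-preserving map required.
\end{proof}

From now on we use only this description of $\ell_1$-convexity.

\begin{lemma}\label{lemma:basic}
Let $X\in\K{n}$. Then:
\begin{enumerate}
\item for every box $B\subseteq\R^n$, the set $X\cap B$ belongs to $\K{n}$,
and in particular is connected;
\item $\pi_SX\in\K{|S|}$ for every $S\subseteq[n]$;
\item $X\times J\in\K{n+1}$ for every compact interval $J\subseteq\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
A monotone path whose ends lie in a box stays in that box. It remains monotone
if we delete some coordinates, or append one that varies linearly.
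\end{proof}

\section{Approximation by prisms}
\label{sec:app}

This section contains the observation on which the proof rests. Let $n\geq1$,
write $\R^n=\R^{n-1}\times\R$, and call the last coordinate the \term{height}.
Fix $X\in\K{n}$ and $h>0$. For $k\in\Z$, put
\begin{align*}
Y_k&=\{y\in\R^{n-1}:(y,t)\in X\text{ for some }t\in[kh,(k+1)h]\},\\
P_k&=Y_k\times[kh,(k+1)h].
\end{align*}
Lemma~\ref{lemma:basic} gives $Y_k\in\K{n-1}$ and $P_k\in\K{n}$. Now stack the
prisms $P_k$, defining
\[
U_k=\bigcup_{i\leq k}P_i,
\qquad
X_h=\bigcup_{i\in\Z}P_i.
\]
Only finitely many prisms are nonempty. So each $U_k$ is compact, with
$U_k=\emptyset$ for $k$ sufficiently negative and $U_k=X_h$ for $k$
sufficiently positive. Also, $X\subseteq X_h$, and every point of $X_h$ is
within distance $h$ of a point of $X$.

\begin{propn}\label{propn:stack}
For all $k\in\Z$:
\begin{enumerate}
\item $U_{k-1}\cap P_k=X\cap(\R^{n-1}\times\{kh\})$;
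\item $U_k\in\K{n}$.
\end{enumerate}
In particular, $X_h\in\K{n}$.
\end{propn}

\begin{proof}
For~(i), the left-hand side is $(Y_{k-1}\cap Y_k)\times\{kh\}$, which contains
the right-hand side. Conversely, let $y\in Y_{k-1}\cap Y_k$. The set
$X\cap(\{y\}\times\R)$ has a point of height at most $kh$ and a point of
height at least $kh$. It is connected by Lemma~\ref{lemma:basic}(i), so it
contains $(y,kh)$.

For~(ii), let $p\in P_i$ and $q\in P_j$, where $i\leq j\leq k$. We must join
$p$ to $q$ by a monotone path in $U_k$. Since each prism is $\ell_1$-convex, we
may assume that $i<j$. Choose $x\in X\cap P_i$ on the vertical line through
$p$, and $x'\in X\cap P_j$ on the vertical line through $q$. A monotone path
in $X$ from $x$ to $x'$ passes, in order, through points $z_{i+1},\ldots,z_j$
of heights $(i+1)h,\ldots,jh$. The sequence
\[
p,\ z_{i+1},\ \ldots,\ z_j,\ q
\]
is monotone: its heights are nondecreasing, and its other coordinates are
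those of the monotone sequence $x,z_{i+1},\ldots,z_j,x'$. Since
$z_l\in P_{l-1}\cap P_l$, any two consecutive terms lie together in one of the
prisms $P_i,\ldots,P_j$. Join them by a monotone path in that prism. Because
the sequence is monotone, so is the concatenation of these paths.
\end{proof}

\section{Valuations}
\label{sec:val}

Next we check that the volume of a coordinate projection is a continuous
valuation.

\begin{defn}
A function $\phi\colon\K{n}\to\R$ is a \term{valuation} if
$\phi(\emptyset)=0$ and
\[
\phi(X\cup Y)+\phi(X\cap Y)=\phi(X)+\phi(Y)
\]
whenever all four sets belong to $\K{n}$. It is \term{continuous} if for each
$X\in\K{n}$, we have $\phi(Y)\to\phi(X)$ as $Y\to X$ in the Hausdorff metric.
It is \term{continuous from the outside} if this holds when $Y$ is restricted
to supersets of $X$.
\end{defn}

Recall that two compact sets are at Hausdorff distance at most $\delta$ when
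every point of either is within $\delta$ of a point of the other. The empty
set is isolated.

\begin{lemma}\label{lemma:vol}
$\Vol_n$ is continuous on $\K{n}$.
\end{lemma}

\begin{proof}
Let $X,Y\in\K{n}$ be subsets of $[-R,R]^n$ at Hausdorff distance at most
$\delta\leq1$. Put $B_k=[-\delta,\delta]^k\times\{0\}^{n-k}$, so that
$X+B_0=X$ and $X+B_n\supseteq Y$.

Let $1\leq k\leq n$, and let $L$ be a line parallel to the $k$th axis. Then
$(X+B_{k-1})\cap L$ is the orthogonal projection onto $L$ of
$X\cap(L+B_{k-1})$. The latter set is compact and connected, since $L+B_{k-1}$
is a box. Hence $(X+B_{k-1})\cap L$ is either empty or a segment, possibly of
length zero. Replacing $B_{k-1}$ by $B_k$ leaves it empty in the first case
and lengthens it by $2\delta$ in the second. As
$X+B_{k-1}\subseteq[-R-1,R+1]^n$, Fubini's theorem gives
\[
\Vol_n(X+B_k)-\Vol_n(X+B_{k-1})\leq2\delta(2R+2)^{n-1}.
\]
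Summing over $k$, we obtain $\Vol_n(Y)-\Vol_n(X)\leq2n\delta(2R+2)^{n-1}$. The
same bound holds with $X$ and $Y$ exchanged.
\end{proof}

For $S\subseteq[n]$ and $X\in\K{n}$, write $v_S(X)=\Vol_{|S|}(\pi_SX)$.

\begin{propn}\label{propn:exist}
Each $v_S$ is a continuous translation-invariant valuation on $\K{n}$.
\end{propn}

\begin{proof}
Translation-invariance is clear. Continuity follows from
Lemma~\ref{lemma:vol}, since $\pi_S$ maps $\K{n}$ into $\K{|S|}$ without
increasing Hausdorff distances.

Suppose that $X,Y,X\cup Y\in\K{n}$, and let $F$ be a fibre of $\pi_S$ meeting
both $X$ and $Y$. Since $F$ is a box, $(X\cup Y)\cap F$ is connected. The
nonempty closed sets $X\cap F$ and $Y\cap F$ cover it, so they intersect.
This shows that $\pi_S(X\cap Y)=\pi_SX\cap\pi_SY$. Also
$\pi_S(X\cup Y)=\pi_SX\cup\pi_SY$, so $v_S$ is a valuation by additivity of
Lebesgue measure.
\end{proof}

\section{The Hadwiger theorem for the 1-norm}
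\label{sec:Had}

It remains to show that the valuations in question are determined by their
values on finitely many cubes. For $T\subseteq[n]$, put
\[
C_T=\{x\in[0,1]^n:x_i=0\text{ for all }i\notin T\}.
\]
Note that $v_S(C_T)$ is $1$ if $S\subseteq T$, and $0$ otherwise.

\begin{propn}\label{propn:unique}
Let $\phi$ be a translation-invariant valuation on $\K{n}$ that is continuous
from the outside. If $\phi(C_T)=0$ for all $T\subseteq[n]$, then $\phi=0$.
\end{propn}

\begin{proof}
We use induction on $n$. The case $n=0$ holds because
$\K{0}=\{\emptyset,C_\emptyset\}$. For $n\geq1$, the functions
\[
Y\mapsto\phi(Y\times\{0\}),
\qquad
Y\mapsto\phi(Y\times[0,1])
\]
on $\K{n-1}$ inherit all the hypotheses on $\phi$, so both are zero. From the
first, and translation-invariance, $\phi$ vanishes on every member of $\K{n}$
lying in a horizontal hyperplane.

Let $m$ be a positive integer and put $h=1/m$. For $Y\in\K{n-1}$, horizontal
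hyperplanes cut $Y\times[0,1]$ into $m$ translates of $Y\times[0,h]$, giving
\[
m\,\phi(Y\times[0,h])=\phi(Y\times[0,1])=0.
\]
Now take any $X\in\K{n}$, and form $P_k$, $U_k$ and $X_h$ as in
Section~\ref{sec:app}. We have just seen that $\phi(P_k)=0$. By
Proposition~\ref{propn:stack} and Lemma~\ref{lemma:basic}(i), the sets $U_k$
and $U_{k-1}\cap P_k$ belong to $\K{n}$, and the latter lies in a horizontal
hyperplane. Hence for all $k$,
\[
\phi(U_k)=\phi(U_{k-1})+\phi(P_k)-\phi(U_{k-1}\cap P_k)=\phi(U_{k-1}).
\]
It follows that $\phi(X_h)=\phi(\emptyset)=0$. The sets $X_h$ contain $X$ and
converge to it as $m\to\infty$, so $\phi(X)=0$.
\end{proof}

Write $\Val{n}$ for the vector space of continuous valuations on $\K{n}$ that
are invariant under the isometry group of $\ell_1^n$. As is well known, this
group consists of the signed permutations of coordinates followed by
translations. (A surjective isometry of a real normed space is affine, by the
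Mazur--Ulam theorem, and its linear part must permute the extreme points of
the unit ball.) The \term{$\ell_1$-intrinsic volumes} are
\[
V'_i=\sum_{S\subseteq[n],\ |S|=i}v_S
\qquad(0\leq i\leq n).
\]

\begin{thm}[Leinster~\cite{Lei}]\label{thm:Had}
$\Val{n}$ has dimension $n+1$, and $V'_0,\ldots,V'_n$ is a basis.
\end{thm}

\begin{proof}
Translations and changes of sign preserve each $v_S$, while permutations of
coordinates permute the summands of $V'_i$. So $V'_i\in\Val{n}$, by
Proposition~\ref{propn:exist}.

For $\phi\in\Val{n}$, the number $\phi(C_T)$ depends only on $|T|$. By
Proposition~\ref{propn:unique}, the linear map
\[
\Val{n}\to\R^{n+1},
\qquad
\phi\mapsto\bigl(\phi(C_{[0]}),\ldots,\phi(C_{[n]})\bigr)
\]
is therefore injective. It sends $V'_0,\ldots,V'_n$ to a basis of $\R^{n+1}$,
because the matrix with entries $V'_i(C_{[j]})=\binom{j}{i}$ is triangular
with $1$s on the diagonal. Hence it is an isomorphism, and $V'_0,\ldots,V'_n$
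is a basis of $\Val{n}$.
\end{proof}

Proposition~\ref{propn:unique} assumes less than the theorem does, so we
obtain a little more at no extra cost. For valuations defined only on boxes
or their finite unions, compare~\cite[Theorem~3.6]{ITV}
and~\cite[Chapter~4]{KlRo}.

\begin{cor}\label{cor:transl}
The $2^n$ functions $v_S$ form a basis for the space of translation-invariant
valuations on $\K{n}$ that are continuous from the outside. In particular, all
such valuations are continuous.
\end{cor}

\begin{proof}
The map $\phi\mapsto(\phi(C_T))_{T\subseteq[n]}$ is injective on this space,
and the space contains each $v_S$. When the subsets of $[n]$ are listed in
order of size, the matrix $(v_S(C_T))$ is triangular with $1$s on the
diagonal.
\end{proof}

If such a valuation $\sum c_Sv_S$ is also invariant under permutations of
coordinates, then $c_S$ depends only on $|S|$, so the valuation lies in
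$\Val{n}$. This recovers Leinster's refinement of his
theorem~\cite[Corollary~5.6]{Lei}.

\end{document}
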